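\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\B{\mathbb B^d}
\def\dB{\partial\mathbb B^d}
\def\K{\mathcal K}
\def\HH{\mathcal H}
\def\U{{\bf U}}
\def\X{{\bf X}}
\def\re{\operatorname{Re}}

\begin{document}
\title{The theorems of Poltoratski and Aleksandrov in the Drury-Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the boundary theory of de Branges-Rovnyak spaces in the Drury-Arveson space. We prove Poltoratski's theorem for Fantappi\`e transforms of measures and of noncommutative states, together with a weak type maximal inequality whose constant does not depend on the dimension. As a result, each noncommutative Aleksandrov-Clark state of a multiplier $b$ determines a singular measure on the sphere, and Kor\'anyi limits map $\mathcal H(b)$ coisometrically onto its $L^2$ space. Next we prove Aleksandrov's density theorem: continuous multipliers are dense in every $\mathcal H(b)$ and in every coinvariant subspace of the $d$-shift. Finally we characterize the measures on the sphere with respect to which all functions in such a space have boundary values almost everywhere.
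\end{abstract}
\maketitle

\section{Introduction}

The Drury-Arveson space $H^2_d$ is the Hilbert function space on the unit ball $\B\subset\mathbb C^d$ with kernel $k_w(z)=(1-zw^*)^{-1}$, where $zw^*=\sum z_jw_j^*$. A contractive multiplier $b$ of $H^2_d$ has a de Branges-Rovnyak space $\HH(b)$, with kernel
\[
k^b(z,w)=\frac{1-b(z)b(w)^*}{1-zw^*}.
\]
Jury \cite{J} showed that the Hilbert space part of Clark's theory \cite{Cl} holds in these spaces, once the Aleksandrov-Clark (AC) measures are replaced by states on a noncommutative (NC) operator system. The deeper part of the classical theory concerns pointwise boundary values, and our aim is to prove it in every dimension.

Let us recall what this part says when $d=1$; a general reference is \cite{CMR}. For a complex measure $\nu$ on the closed ball, put
\[
\K\nu(z)=\int\frac{d\nu(\zeta)}{1-z\zeta^*}.
\]
This is the Fantappi\`e transform of $\nu$, or in the disk its Cauchy transform.

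\begin{thm}[Poltoratski \cite{P93}]\label{thm:c1}
Let $\sigma$ be a positive measure on $\mathbb T$ with singular part $\sigma_s$, and let $g\in L^1(\sigma)$. Then $\K(g\sigma)/\K\sigma\to g$ nontangentially $\sigma_s$-a.e. In particular, each $f\in\HH(b)$ has nontangential limits a.e.\ with respect to the singular part of each AC measure of $b$.
\end{thm}

\begin{thm}[Aleksandrov \cite{A81} for inner $b$; Aleman and Malman \cite{AM1,AM2}]\label{thm:c2}
The functions in $\HH(b)$ that are continuous on the closed disk are dense in $\HH(b)$.
\end{thm}

\begin{thm}[Aleksandrov \cite{A95}]\label{thm:c3}
Let $b$ be inner and let $\sigma$ be a positive measure on $\mathbb T$. If $\int|f|^2\,d\sigma\le c\|f\|^2$ for all continuous $f\in\HH(b)$, then every $f\in\HH(b)$ has nontangential limits $\sigma$-a.e.
\end{thm}

In the ball, limits will be taken in the Kor\'anyi regions
\[
D_a(\zeta)=\{z\in\B:|1-z\zeta^*|<a(1-|z|^2)\},\qquad \zeta\in\dB,\quad a\ge1.
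\]
A {\em K-limit} at $\zeta$ is a limit as $z\to\zeta$ within every $D_a(\zeta)$. Call a Borel set in $\dB$ {\em polar} if it is null for every positive measure $\nu$ on $\dB$ with $\K\nu\in H^2_d$. These are the sets of capacity zero of Chalmoukis and Hartz \cite{CH}, who identified them with the totally null sets of Clou\^atre and Davidson \cite{CD}. Points are polar, while the circles $\mathbb T\zeta$ are not. A measure is {\em singular} if it is carried by a polar set. The {\em singular part} $\nu_s$ of $\nu$ is its restriction to a polar set of largest $|\nu|$-measure. When $d=1$ the polar sets are the Lebesgue null sets, so these words keep their usual meaning.

For $d>1$ we know of two results on pointwise boundary values in $\HH(b)$. Jury \cite{J07,J} treated a single boundary point, by means of angular derivatives. Chalmoukis and Hartz \cite[Theorem 1.1]{CH} proved that every function in $H^2_d$ has K-limits outside a polar set. Neither result applies to a continuous singular measure, which is the main case of Theorems \ref{thm:c1} and \ref{thm:c3}. The NC Fatou theorem of Jury and Martin \cite{JM} and the NC Aronszajn-Donoghue theorem of \cite{JMS} are statements about operators and spaces of transforms. The Clark measures of Aleksandrov and Doubtsov \cite{AD} belong to the Hardy space of the ball, which is a different setting.

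We prove that all three theorems hold in $H^2_d$. In the last two we allow $b$ to be a contractive row multiplier $B=(b_1,b_2,\dots)$, finite or infinite. By \cite{MT}, the spaces $\HH(B)$ then include all coinvariant subspaces of the $d$-shift.
\begin{itemize}
\item[(A)] Theorem \ref{thm:c1} holds on the sphere, with K-limits, and the numerator may be the transform of an NC state. Each AC state $\mu_\alpha$ of $b$ determines a singular measure $\sigma_\alpha$ on $\dB$. Every $f\in\HH(b)$ has K-limits $\sigma_\alpha$-a.e., and these give a coisometry of $\HH(b)$ onto $L^2(\sigma_\alpha)$.
\item[(B)] The functions in $\HH(B)$ that are limits of polynomials in the multiplier norm are dense in $\HH(B)$.
\item[(C)] Theorem \ref{thm:c3} holds for every $\HH(B)$. Moreover, if $\HH(B)\neq\{0\}$, then all its functions have boundary values $\sigma$-a.e.\ if and only if $\sigma_s\ll\sigma_1$ for some scalar $b$ with $\HH(B)\subset\HH(b)$.
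\end{itemize}

Three things stand in the way of the classical proofs. First, an AC state need not be given by any measure, so there may be nothing to differentiate. Second, even for measures, the kernel $\re(1-z\zeta^*)^{-1}$ is not comparable to a function of $1-|z|$ and $|1-z\zeta^*|$, so the usual covering arguments do not apply. Third, the proofs of Theorem \ref{thm:c2} use inner-outer factorization and a model of $\HH(b)$ by functions on the circle, and neither is available in the ball.

Section \ref{sec:max} removes the first difficulty by a maximum principle: a bound for a potential on the support of its measure controls the pairing of that measure with every NC state. Section \ref{sec:weak} replaces the covering lemma by an equilibrium problem for a nonsymmetric kernel, and proves the maximal inequality. Section \ref{sec:polt} contains (A), as Theorems \ref{thm:polt} and \ref{thm:clark}. There we also describe the quasi-extreme multipliers that come from measures, which answers a question in \cite{J} for that class. Section \ref{sec:dense} proves (B), as Theorem \ref{thm:dense}, using NC Clark theory in place of factorization. Section \ref{sec:carleson} combines these results to obtain (C), as Theorems \ref{thm:carleson} and \ref{thm:all}.

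\section{NC Fantappi\`e transforms and a maximum principle}\label{sec:max}

Throughout, $d$ is finite, points of $\mathbb C^d$ are row vectors, Hilbert spaces are separable, and measures are finite Borel measures.

\subsection{The transforms}
A {\em row isometry} is a tuple $\U=(U_1,\dots,U_d)$ with $U_i^*U_j=\delta_{ij}I$. By the Frazho-Bunce-Popescu theorem (see \cite[Section 2]{J}), if $\sum T_jT_j^*\le I$ on $H$, then there is a row isometry on a larger space with $U_j^*|_H=T_j^*$. Write $z\U^*=\sum z_jU_j^*$ and
\[
F_{x,y}(z)=\langle(I-z\U^*)^{-1}x,y\rangle .
\]

\begin{defn}
The space $\mathcal C$ of {\em NC Fantappi\`e transforms} consists of all functions $F_{x,y}$, where $\U$ is any row isometry. The norm $\|F\|_{\mathcal C}$ is the infimum of $\|x\|\|y\|$ over all representations $F=F_{x,y}$.
\end{defn}

Direct sums show that $\mathcal C$ is a normed space. Dilating the coordinate multipliers on $L^2(|\nu|)$ shows that $\|\K\nu\|_{\mathcal C}\le\|\nu\|$, and that $\K\nu$ has the form $F_{x,x}$ when $\nu\ge0$.

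Let $b$ be a contractive multiplier which is not a unimodular constant, and let $\alpha\in\mathbb T$. Extend the AC state $\mu_\alpha$ of \cite[Section 2]{J} to the Cuntz-Toeplitz algebra and apply the GNS construction. This gives a row isometry $\U$, a vector $u$, and a subspace $P^2(\mu_\alpha)$ of the GNS space. By \cite[Section 2]{J},
\begin{equation}\label{eq:state}
F_{u,u}=\frac1{1-\alpha^*b}+\frac{\alpha b(0)^*}{1-\alpha b(0)^*},
\end{equation}
and the map
\begin{equation}\label{eq:V}
x\mapsto(1-\alpha^*b)F_{x,u}\quad\text{is unitary from $P^2(\mu_\alpha)$ onto $\HH(b)$.}
\end{equation}

Let $\mathcal P$ be the cone of holomorphic functions $G$ on $\B$ such that $G(0)$ is real and the kernel
\[
\frac{G(z)+G(w)^*}{1-zw^*}
\]
is positive semidefinite. If $G\in\mathcal P$ is not zero, then $\re G>0$ and $1/G\in\mathcal P$. The identity
\[
(I-z\U^*)^{-1}+(I-\U w^*)^{-1}=I+(1-zw^*)(I-z\U^*)^{-1}(I-\U w^*)^{-1}
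\]
shows that $F_{x,x}\in\mathcal P$. By polarization, after arranging that $\|x\|=\|y\|$,
\begin{equation}\label{eq:polar}
F_{x,y}=\sum_{n=0}^3i^nG_n,\qquad G_n\in\mathcal P,\qquad\sum_nG_n(0)=2\|x\|\|y\|.
\end{equation}

\subsection{The maximum principle}
We use the symmetric kernel
\[
\kappa(z,w)=\re\frac1{1-zw^*}=\frac{1+P(z,w)}2,\qquad P(z,w)=\frac{1-|zw^*|^2}{|1-zw^*|^2}\ge0 .
\]
Its positivity was exploited in the study of Carleson measures in \cite{ARS}, and it is the basis of \cite{CH}. The next lemma is a formula for the real part of the Sarason function of \cite{AHMR}.

\begin{lem}\label{lem:id}
Let $\Phi=\sum_jy_jk_{w_j}$ be a finite sum and let $|z|\le1$. Put $v_z(w)=(I-z^*z)^{1/2}w^*/(1-zw^*)\in\mathbb C^d$. Then $v_z(0)=0$, $\|v_z(w)\|^2\le P(z,w)$, and
\begin{equation}\label{eq:id}
\re\sum_jy_j^*\Phi(w_j)\frac{1+w_jz^*}{1-w_jz^*}
=|\Phi(z)|^2+\Big\|\sum_jy_jk_{w_j}\otimes v_z(w_j)\Big\|^2 .
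\end{equation}
\end{lem}

\begin{proof}
We have $\|v_z(w)\|^2=(|w|^2-|zw^*|^2)/|1-zw^*|^2$, which gives the first two claims. The left side of \eqref{eq:id} equals
\[
\sum_{i,j}\frac{y_i^*y_j}{1-w_iw_j^*}\cdot\frac{1-(w_iz^*)(zw_j^*)}{(1-w_iz^*)(1-zw_j^*)}.
\]
Now write $1-(w_iz^*)(zw_j^*)=(1-w_iw_j^*)+w_i(I-z^*z)w_j^*$.
\end{proof}

\begin{thm}\label{thm:maxprinc}
Let $\tau$ be a finitely supported positive measure in $\B$, with $\re\K\tau\le M$ on the support of $\tau$. Then
\[
\int\re G\,d\tau\le16M\,G(0)\qquad\text{for all }G\in\mathcal P.
\]
\end{thm}

\begin{proof}
We may assume that $M=1/16$. Put $\delta=1/8$, and let $\tau$ have masses $\tau_j>0$ at $w_1,\dots,w_n$. At each point $z$ of the support we have $\int(1+P(z,w))\,d\tau(w)\le\delta$. The kernel $(1-zw^*)^{-1}$ and its conjugate are positive semidefinite, and their sum is $1+P$. So Schur's test gives
\begin{equation}\label{eq:schur}
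\|\K(g\tau)\|_{H^2_d}^2\le\delta\|g\|^2_{L^2(\tau)},\qquad
\|\K(g\tau)\|_{L^2(\tau)}\le\delta\|g\|_{L^2(\tau)}.
\end{equation}
For $0\le t\le1$ we will solve the nonlinear equation
\begin{equation}\label{eq:nonlin}
\Phi=1-t\sum_{j=1}^n\frac{\tau_j}{\Phi(w_j)^*}\,k_{w_j}.
\end{equation}
A solution has the form $\sum_{j=0}^ny_jk_{w_j}$, with $w_0=0$, $y_0=1$, and $y_j^*\Phi(w_j)=-t\tau_j$ for $j\ge1$. Since $\sum y_j^*\Phi(w_j)=\|\Phi\|^2$, we get $\Phi(0)=\|\Phi\|^2+t\|\tau\|\ge|\Phi(0)|^2$. Thus $0\le\Phi(0)\le1$. For $G\in\mathcal P$,
\[
0\le\frac12\sum_{i,j=0}^ny_i^*y_j\frac{G(w_i)+G(w_j)^*}{1-w_iw_j^*}
=\re\sum_{i=0}^ny_i^*\Phi(w_i)G(w_i)=\Phi(0)G(0)-t\int\re G\,d\tau .
\]
Hence a solution with $t=1$ proves the theorem.

Let $T$ be the set of $t\in[0,1]$ for which there is a solution with $m:=\min_{j\ge1}|\Phi(w_j)|\ge1/2$. For such a solution, \eqref{eq:nonlin} gives $\Phi(0)\ge1-2\delta$. Apply Lemma \ref{lem:id} at a point $z$ of the support. The left side of \eqref{eq:id} is
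\[
\Phi(0)-t\int P(z,w)\,d\tau(w)\ge1-3\delta.
\]
By \eqref{eq:schur}, applied in each coordinate, the last term of \eqref{eq:id} is at most
\[
\delta\int\frac{\|v_z\|^2}{|\Phi|^2}\,d\tau\le4\delta^2.
\]
Therefore $m^2\ge1-3\delta-4\delta^2=9/16$. In other words, $m\ge1/2$ forces $m\ge3/4$.

Regard \eqref{eq:nonlin} as the equation $\phi-1+t\K(\tau/\phi^*)=0$ for the restriction $\phi$ of $\Phi$ to the support. Its real derivative in $\phi$ is $\psi\mapsto\psi-t\K((\psi/\phi^2)^*\tau)$. When $m\ge1/2$, this is within $4\delta<1$ of the identity on $L^2(\tau)$, by \eqref{eq:schur}. The implicit function theorem and the bound $m\ge3/4$ now show that $T$ is open in $[0,1]$. The solutions with $m\ge1/2$ are uniformly bounded, so $T$ is closed. Since $0\in T$, we have $1\in T$.
\end{proof}

\section{The maximal inequality}\label{sec:weak}

In this section $a\ge1$ is fixed, and $c$ denotes positive constants that depend only on $a$. The {\em shadow} of $z\in\B$ is the open set $S(z)=\{\zeta\in\dB:z\in D_a(\zeta)\}$. The following lemma takes the place of Vitali's covering lemma.

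\begin{lem}\label{lem:sweep}
Let $Z\subset\B$ be a nonempty finite set of points with nonempty shadows. There is a positive measure $\tau$ on $Z$ such that
\[
\re\K\tau\ge1\ \text{ on }\bigcup_{z\in Z}S(z),\qquad\re\K\tau\le c\ \text{ on the support of }\tau.
\]
\end{lem}

\begin{proof}
For $z,w\in Z$ put
\[
Q(z,w)=\inf_{\zeta\in S(z)}\kappa(\zeta,w)\ge\frac12,\qquad\Pi(z,w)=\frac{1-|z|^2}{|1-zw^*|^2}.
\]
We first compare these kernels. Let $\zeta\in S(z)$. The triangle inequality for $|1-zw^*|^{1/2}$ \cite[5.1.2]{R} and the bound $1-|z|^2\le2|1-zw^*|$ give
\[
|1-\zeta w^*|\le(4a+2)|1-zw^*|.
\]
The same triangle inequality, with $w$ multiplied by a unimodular scalar so that $\zeta w^*\ge0$, gives
\[
1-|zw^*|\le2a(1-|z|^2)+2(1-|\zeta w^*|).
\]
Also $1-|w|^2\le1-|\zeta w^*|^2$. These three estimates imply
\begin{equation}\label{eq:compare}
\kappa(z,w)\le c\big(Q(z,w)+\Pi(z,w)\big),\qquad\Pi(w,z)\le c\,Q(z,w).
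\end{equation}

Next we choose $\tau$, by Nash's argument for symmetric games \cite{N}. For a probability vector $p$ on $Z$, put $e_z=\max\{0,\langle Qp,p\rangle-(Qp)_z\}$ and $s=\sum e_z$. By Brouwer's theorem the map $p\mapsto(p+e)/(1+s)$ has a fixed point, at which $e=sp$. If $s>0$, then $Qp<\langle Qp,p\rangle$ on the support of $p$, which is impossible. So $Qp\ge\langle Qp,p\rangle$ on $Z$, and equality must hold on the support of $p$. Let $\tau=p/\langle Qp,p\rangle$. Then
\begin{equation}\label{eq:equil}
\int Q(z,w)\,d\tau(w)\ge1\quad(z\in Z),\qquad\text{with equality on the support of }\tau.
\end{equation}
This gives the lower bound in the lemma.

By \eqref{eq:compare} and \eqref{eq:equil}, it remains to bound $\int\Pi(z,w)\,d\tau(w)$. By \eqref{eq:compare} we have $\kappa(z,w)\le c(Q(z,w)+Q(w,z))$. Hence for every $A\subset Z$,
\[
\|\K(1_A\tau)\|_{H^2_d}^2=\int_A\int_A\kappa\,d\tau\,d\tau\le c\,\tau(A).
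\]
Fix $z$ and $0<\rho\le2$. Let $A_\rho=\{w\in Z:|1-zw^*|\le\rho\}$ and $z'=(1-\rho/2)z$. Then $\kappa(z',w)\ge2/(9\rho)$ for $w\in A_\rho$, and $\|k_{z'}\|^2\le2/\rho$. Therefore
\[
\frac{2\tau(A_\rho)}{9\rho}\le|\K(1_{A_\rho}\tau)(z')|\le c\Big(\frac{\tau(A_\rho)}\rho\Big)^{1/2}.
\]
So $\tau(A_\rho)\le c\rho$, and this persists for $\rho>2$ because $A_2=Z$. Finally,
\[
\int\Pi(z,w)\,d\tau(w)=(1-|z|^2)\int_{1-|z|}^\infty\frac{2\tau(A_\rho)}{\rho^3}\,d\rho\le c.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:weak}
Let $\sigma\ne0$ be a positive measure on $\dB$. For all $F\in\mathcal C$ and $\lambda>0$,
\begin{equation}\label{eq:weak}
\sigma\Big\{\zeta:\sup_{D_a(\zeta)}\Big|\frac F{\K\sigma}\Big|>\lambda\Big\}\le\frac{c\,\|F\|_{\mathcal C}}\lambda .
\end{equation}
The constant depends only on $a$, and not on $d$.
\end{thm}

\begin{proof}
We first show that, for $G\in\mathcal P$,
\begin{equation}\label{eq:weakre}
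\sigma\Big\{\zeta:\sup_{D_a(\zeta)}\frac{\re G}{\re\K\sigma}>\lambda\Big\}\le\frac{c\,G(0)}\lambda .
\end{equation}
The set in question is the union of the shadows of the points at which $\re G>\lambda\re\K\sigma$. Cover a compact subset $E$ of it by finitely many of these shadows, and take $\tau$ from Lemma \ref{lem:sweep}. By the symmetry of $\kappa$ and Theorem \ref{thm:maxprinc},
\[
\sigma(E)\le\int\re\K\tau\,d\sigma=\int\re\K\sigma\,d\tau\le\frac1\lambda\int\re G\,d\tau\le\frac{c\,G(0)}\lambda.
\]
This proves \eqref{eq:weakre}.

To pass from real parts to moduli we form a parallel sum, in the spirit of the proof of Theorem \ref{thm:c1} by Jak\v si\'c and Last \cite{JL}. Let $0\ne G\in\mathcal P$ and $H=\lambda\K\sigma$. Then $G_1=(1/G+1/H)^{-1}$ belongs to $\mathcal P$, and $G_1(0)\le G(0)$. Wherever $|G|>|H|$,
\[
\re G_1=\frac{|H|^2\re G+|G|^2\re H}{|G+H|^2}>\frac\lambda4\re\K\sigma.
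\]
So \eqref{eq:weakre}, applied to $G_1$, shows that $\sup_{D_a(\zeta)}|G/\K\sigma|>\lambda$ on a set of $\sigma$-measure at most $c\,G(0)/\lambda$. Now \eqref{eq:weak} follows from \eqref{eq:polar}.
\end{proof}

\section{Poltoratski's theorem and Clark measures on the sphere}\label{sec:polt}

\subsection{Limits of normalized transforms}

\begin{lem}\label{lem:infty}
If $\sigma$ is a positive measure on $\dB$, then $\re\K\sigma$ has K-limit $+\infty$ at $\sigma_s$-almost every point.
\end{lem}

\begin{proof}
Fix $a$ and $\lambda$. Let $E$ be a compact polar set such that, for each $\zeta\in E$, the lower limit of $\re\K\sigma$ in $D_a(\zeta)$ is less than $\lambda$. It suffices to show that $\sigma(E)=0$.

For each $n$, cover $E$ by finitely many shadows $S(z)$, where $\re\K\sigma(z)<\lambda$ and $\operatorname{dist}(z,E)<1/n$. Let $\tau_n$ be the measure from Lemma \ref{lem:sweep}. Then
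\[
\sigma(E)\le\int\re\K\sigma\,d\tau_n\le\lambda\|\tau_n\|,\qquad
\|\tau_n\|^2\le\|\K\tau_n\|^2_{H^2_d}\le c\|\tau_n\|.
\]
So the $\tau_n$ are bounded, and the $\K\tau_n$ are bounded in $H^2_d$. Any weak* limit point $\tau$ of the $\tau_n$ is supported on $E$ and satisfies $\K\tau\in H^2_d$. As $E$ is polar, $\tau=0$. Thus $\|\tau_n\|\to0$, and $\sigma(E)=0$.
\end{proof}

Below, $d\nu/d\sigma$ denotes the density of the part of $\nu$ that is absolutely continuous with respect to $\sigma$.

\begin{thm}\label{thm:polt}
For each $F\in\mathcal C$ there is a unique singular complex measure $\nu_F$ on $\dB$ such that, for every positive measure $\sigma\neq0$ on $\dB$,
\begin{equation}\label{eq:polt}
\operatorname*{K-lim}_{z\to\zeta}\frac{F(z)}{\K\sigma(z)}=\frac{d\nu_F}{d\sigma}(\zeta)\qquad\text{for $\sigma_s$-a.e. }\zeta.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $F=\K\nu$ for a measure $\nu$ on $\dB$, then $\nu_F=\nu_s$. In particular, if $g\in L^1(\sigma)$, then $\K(g\sigma)/\K\sigma$ has K-limit $g$ at $\sigma_s$-almost every point.
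\item[(ii)] For a fixed row isometry, let $\nu_{x,y}$ be the measure belonging to $F_{x,y}$. Then $\nu_{y,y}\ge0$, and $\nu_{x,y}=g\,\nu_{y,y}$ for a function $g$ with $\int|g|^2\,d\nu_{y,y}\le\|x\|^2$.
\end{itemize}
\end{thm}

\begin{proof}
If two singular measures $\nu,\nu'$ satisfy \eqref{eq:polt}, the choice $\sigma=|\nu|+|\nu'|$ shows that they are equal.

Fix $\sigma$. Call a pair $(F,\nu)$, with $F\in\mathcal C$ and $\nu$ a complex measure on $\dB$, {\em good} if $F/\K\sigma$ has K-limit $d\nu/d\sigma$ at $\sigma_s$-almost every point. The good pairs form a linear space. By Theorem \ref{thm:weak} and Chebyshev's inequality, this space is closed in the norm $\|F\|_{\mathcal C}+\|\nu\|$. Replacing $\nu$ by $\nu_s$ does not affect goodness.

We claim that $(\K\nu,\nu)$ is always good. First observe that
\begin{equation}\label{eq:local}
|\nu|(E)=0\quad\Longrightarrow\quad\operatorname*{K-lim}\K\nu/\K\sigma=0\quad\sigma_s\text{-a.e.\ on }E.
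\end{equation}
Indeed, if the closed support of $\nu$ misses $E$, then $\K\nu$ is bounded near each point of $E$ and Lemma \ref{lem:infty} applies. The general case follows from inner regularity and Theorem \ref{thm:weak}. Now write $\nu=g\sigma+\nu'$, with $\nu'$ carried by a $\sigma$-null set $N$. Since the good pairs are closed, we may take $g$ to be simple. For each value $t$ of $g$, apply \eqref{eq:local} to $\nu-t\sigma$ and $E=\{g=t\}\setminus N$. This proves the claim.

Now let $\U$ be a row isometry. Let $\mathcal N$ be the space of vectors $x$ for which $(I-z\U^*)^{-1}x$ is a polynomial in $z$. It contains the range of $I-\sum U_jU_j^*$. The identity
\[
(I-z\U^*)^{-1}U_j=U_j+z_j(I-z\U^*)^{-1}
\]
shows that $\mathcal N$ is invariant for each $U_j$. Used twice, it shows that $\mathcal N$ contains the range of $U_iU_j-U_jU_i$. Hence $\mathcal N^\perp$ is invariant for the $U_j^*$, and on this subspace they commute and satisfy $\sum\|U_j^*x\|^2=\|x\|^2$.

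By Athavale's theorem \cite{At}, such a tuple extends to a commuting normal tuple with joint spectrum in the sphere. Write the extension of $U_j^*|_{\mathcal N^\perp}$ as $\int\zeta_j^*\,d\mathsf E(\zeta)$, for a spectral measure $\mathsf E$ on $\dB$. Let $x',y'$ be the projections of $x,y$ onto $\mathcal N^\perp$, and put $\rho_{x,y}=\langle\mathsf E(\cdot)x',y'\rangle$. Then
\[
F_{x,y}=\K\rho_{x,y}+F_{x-x',y}.
\]
Since $x-x'\in\overline{\mathcal N}$, the last term is a limit of polynomials in $\mathcal C$. So $(F_{x-x',y},0)$ is good, by Lemma \ref{lem:infty}. Thus \eqref{eq:polt} holds with $\nu_{x,y}=(\rho_{x,y})_s$, which does not depend on $\sigma$.

Part (i) follows from the claim and uniqueness. For (ii), the projection of $x'$ onto the cyclic subspace of $\mathsf E$ generated by $y'$ has the form $\int g\,d\mathsf E\,y'$. Then $\rho_{x,y}=g\rho_{y,y}$ and $\int|g|^2\,d\rho_{y,y}\le\|x\|^2$. Now take singular parts.
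\end{proof}

\subsection{Clark measures}

\begin{defn}
Let $b$ be a contractive multiplier which is not a unimodular constant, and let $\alpha\in\mathbb T$. The {\em Clark measure} $\sigma_\alpha=\sigma_\alpha(b)$ is the positive singular measure $\nu_{u,u}$ belonging to the transform \eqref{eq:state} of the AC state $\mu_\alpha$.
\end{defn}

When $d=1$ this is the singular part of the AC measure. Every singular probability measure $\rho$ on $\dB$ occurs: by Theorem \ref{thm:polt}(i), it is $\sigma_1$ for the contractive multiplier $b=1-1/\K\rho$.

\begin{thm}\label{thm:clark}
Let $b$ and $\alpha$ be as above.
\begin{itemize}
\item[(i)] At $\sigma_\alpha$-almost every point, $b$ has K-limit $\alpha$ and $(1-\alpha^*b)\K\sigma_\alpha$ has K-limit $1$. In particular, the measures $\sigma_\alpha$ are mutually singular.
\item[(ii)] Every $f\in\HH(b)$ has a finite K-limit $J_\alpha f$ at $\sigma_\alpha$-almost every point.
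\item[(iii)] The map $J_\alpha$ is a coisometry of $\HH(b)$ onto $L^2(\sigma_\alpha)$, with adjoint
\[
J_\alpha^*g=(1-\alpha^*b)\K(g\sigma_\alpha).
\]
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $\sigma_\alpha\ne0$. All limits below are K-limits, taken $\sigma_\alpha$-a.e. By Theorem \ref{thm:polt} and Lemma \ref{lem:infty}, $F_{u,u}/\K\sigma_\alpha\to1$ and $\K\sigma_\alpha\to\infty$. With \eqref{eq:state} this gives (i).

By \eqref{eq:V} we can write $f=(1-\alpha^*b)F_{x,u}$, with $\|x\|=\|f\|_{\HH(b)}$. Then
\[
f=(1-\alpha^*b)\K\sigma_\alpha\cdot\frac{F_{x,u}}{\K\sigma_\alpha}\longrightarrow\frac{d\nu_{x,u}}{d\nu_{u,u}}.
\]
This proves (ii), and $J_\alpha$ is a contraction by Theorem \ref{thm:polt}(ii). By (i), we have $J_\alpha k^b_w(\zeta)=(1-\alpha b(w)^*)/(1-\zeta w^*)$, which gives the formula for $J_\alpha^*$. Finally, (i) and Theorem \ref{thm:polt}(i) show that $J_\alpha J_\alpha^*g=g$.
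\end{proof}

{\bf Remark.} The perturbed tuple ${\bf S}^\alpha$ of \cite[Section 5]{J} acts on $\HH(b)$ by
\[
S_j^\alpha f=z_jf+\langle f,b_j\rangle\frac{\alpha-b}{1-\alpha b(0)^*},
\]
where the $b_j$ solve the Gleason problem for $b$. So $J_\alpha S_j^\alpha=M_{\zeta_j}J_\alpha$. Taking $\sigma$ to be a point mass in \eqref{eq:polt} shows that $(1-z\zeta^*)/(1-\alpha^*b(z))$ has K-limit $\sigma_\alpha(\{\zeta\})$ at every $\zeta$. Thus the points of finite angular derivative, studied in \cite{J07,J}, are the atoms of the Clark measures. These results fail for general holomorphic maps of the ball into the disk. For $b=z_1+z_2^2/2$, the quotient $(1-z_1)/(1-b)$ has no K-limit at $(1,0)$; see \cite[Section 8.5]{R}.

\subsection{Quasi-extreme multipliers}
By \cite[Section 3]{J}, $b$ is {\em quasi-extreme} exactly when $b\notin\HH(b)$. It is asked there for a function-theoretic description of this property. We give one for the multipliers whose AC state comes from a measure $\rho$. If $\rho$ is carried by a circle $\mathbb T\zeta$, then $b$ is a function of one variable and Szeg\H o's theorem gives the answer, as noted in \cite{J}. In the remaining case there is no logarithmic integral.

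\begin{prop}
Let $\rho$ be a probability measure on $\dB$ which is not carried by any circle $\mathbb T\zeta$, and let $b=1-1/\K\rho$. Then $b$ is quasi-extreme if and only if $\rho$ is singular.
\end{prop}

\begin{proof}
Here $b(0)=0$ and $k^b_0=1$, so $b$ is quasi-extreme if and only if $1-b\notin\HH(b)$. If $\rho$ is singular, then $\sigma_1=\rho$ and $J_1^*1=k_0^b$. If also $1-b\in\HH(b)$, we get the contradiction $1=\langle1-b,k^b_0\rangle=\int J_1(1-b)\,d\rho=0$.

Conversely, suppose that $1-b\notin\HH(b)$. Put $H=2\K\rho-1$. Then the constant $1$ is not in the space with kernel
\[
\frac{k^b(z,w)}{(1-b(z))(1-b(w)^*)}=\frac{H(z)+H(w)^*}{2(1-zw^*)}.
\]
So there are finite sums $\Phi=\sum y_jk_{w_j}$ with $\Phi(0)=\sum y_j=1$ for which $\varepsilon=\re\sum y_j^*\Phi(w_j)H(w_j)$ is arbitrarily small. Integrate \eqref{eq:id} with respect to $\rho$. For $\zeta\in\dB$, the operator $k_w\mapsto(1-\zeta w^*)k_w$ has norm at most $2$. By hypothesis, $\int(I-\zeta^*\zeta)\,d\rho\ge\eta I$ for some $\eta>0$. Hence
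\[
\varepsilon\ge\int|\Phi|^2\,d\rho+\frac\eta4\Big\|\sum y_jk_{w_j}\otimes w_j^*\Big\|^2=\int|\Phi|^2\,d\rho+\frac\eta4\|\Phi-1\|^2.
\]
We can therefore choose such sums $\Phi_n$ with $\Phi_n\to0$ $\rho$-a.e.\ and $\sum\|\Phi_n-1\|<\infty$.

Let $\nu\ge0$ with $\K\nu\in H^2_d$. Dominating the kernel by $2\kappa$ gives $\|\K(g\nu)\|\le\sqrt2\|\K\nu\|$ for $|g|\le1$; this is seen first for the dilations of these functions. Hence $\int|\Phi_n-1|\,d\nu\le\sqrt2\|\K\nu\|\|\Phi_n-1\|$, and $\Phi_n\to1$ $\nu$-a.e. So the set where $\Phi_n\to0$ is polar, and it carries $\rho$.
\end{proof}

For general $b$ the question of \cite{J} is not settled here.

\section{Density of continuous multipliers}\label{sec:dense}

Let $A(H^2_d)$ be the closure of the polynomials in the multiplier norm. Its elements are continuous on the closed ball. Let $B$ be a contractive row multiplier, so that $\HH(B)$ has kernel $(1-B(z)B(w)^*)/(1-zw^*)$. By the realization theorem \cite{BTV}, there are operators $X_1,\dots,X_d$ on a Hilbert space $\mathcal X$, and a linear functional $C$ on $\mathcal X$, such that
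\begin{equation}\label{eq:pair}
C^*C+\sum X_j^*X_j\le I
\end{equation}
and such that $x\mapsto f_x$, where $f_x(z)=C(I-z\X)^{-1}x$, is a coisometry of $\mathcal X$ onto $\HH(B)$. Note that
\begin{equation}\label{eq:gleason}
f_x=Cx+\sum z_jf_{X_jx}.
\end{equation}
This realization is fixed for the rest of the paper.

As in \cite{A81,AM1}, we prove density by placing an annihilator inside a weak* closed space of Cauchy transforms. To define that space, we divide each transform by the transform of a state that dominates it. The main point is that the result does not depend on the choice of state.

\subsection{Series and denominators}
We use formal power series $p=\sum p_wZ_w$ in noncommuting variables $Z_1,\dots,Z_d$, which commute with all coefficients. For a word $w=i_1\cdots i_n$ we write $Z_w=Z_{i_1}\cdots Z_{i_n}$, and similarly for operators. Let $\ell^2$ be the space of series with square summable coefficients. Iterating \eqref{eq:pair} gives $\sum_w|CX_wx|^2\le\|x\|^2$. Hence
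\[
\Lambda p=\sum_wp_w\,CX_w
\]
defines a contraction from $\ell^2$ into the dual space of $\mathcal X$. Let $\mathcal Y$ be the closure of its range.

Let $\mathcal R$ be the algebra of series $q$ with $\|q\|_{\mathcal R}=\sup\|q(r{\bf T})\|<\infty$. The supremum is over $0\le r<1$ and all tuples with $\sum T_j^*T_j\le I$, and the series $q(r{\bf T})$, grouped by degree, is required to converge in norm. Put $q_r(Z)=q(rZ)$. For polynomials $p$,
\begin{equation}\label{eq:module}
\Lambda(pq_r)=(\Lambda p)\circ q(r\X).
\end{equation}
This holds for every pair satisfying \eqref{eq:pair}. For the pair on $\ell^2$ given by $(X_jx)_w=x_{wj}$ and $Cx=x_\varnothing$, the map $\Lambda$ is isometric. It follows that $\|pq\|_2\le\|p\|_2\|q\|_{\mathcal R}$, and that \eqref{eq:module} extends to all $p\in\ell^2$. Letting $r\to1$, we see that
\[
(\Lambda p)\cdot q=\Lambda(pq)
\]
extends to a contractive right action of $\mathcal R$ on $\mathcal Y$, with $h\cdot Z_j=hX_j$. If $q_n\to q$ coefficientwise and boundedly in $\mathcal R$, then $pq_n\to pq$ weakly in $\ell^2$. Consequently $h_n\cdot q_n\to h\cdot q$ weakly whenever $h_n\to h$ in norm. We extend $\Lambda$ and the action to rows and matrices in the usual way.

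\begin{defn}
Let $\U$ be a row isometry on $H$, let $u:\mathbb C^n\to H$ be linear with $u^*u\ge I$, and let $v\in H$. Write $\U Z=\sum U_jZ_j$, and put
\begin{equation}\label{eq:den}
\Gamma=u^*(I-\U Z)^{-1}u,\qquad R=v^*(I-\U Z)^{-1}u.
\end{equation}
We call the $n\times n$ series $\Gamma$ a {\em denominator}. We say that it {\em dominates} the row $R$, with bound $\|v\|$.
\end{defn}

We will use the following facts.
\begin{itemize}
\item If $\Gamma$ dominates $R$ with bound $m$, if $\Gamma'$ is a denominator, and if $t>0$, then direct sums show that $\Gamma+t\Gamma'$ and $t\Gamma+\Gamma'$ are denominators. They dominate $R$ with bounds $m$ and $m/\sqrt t$ respectively.
\item If $\Gamma$ dominates $R$ and $\Gamma'$ dominates $R'$, then $\Gamma+\Gamma'$ dominates every linear combination of $R$ and $R'$.
\item For $r<1$, the series $\Gamma_r$ is a denominator, by dilation of $r\U$. Its entries lie in $\mathcal R$.
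\item The constant $1$ dominates every $p\in\ell^2$. To see this, take the creation operators ${\bf L}$ on the full Fock space, with $u$ the vacuum vector.
\end{itemize}

The next lemma is the rank-$n$ perturbation argument of Clark theory; compare \cite[Section 5]{J}.

\begin{lem}\label{lem:den}
In \eqref{eq:den}, the entries of $\Gamma^{-1}$ have norm at most $2$ in $\mathcal R$, and $\|R\Gamma^{-1}\|_2\le\|v\|$.
\end{lem}

\begin{proof}
If $\sum T_j^*T_j\le I$, then $\sum U_j\otimes T_j$ is a contraction. So $\re\Gamma(\lambda{\bf T})\ge\frac12I$ for $|\lambda|<1$, which proves the first claim.

For the second claim, write $u=u_0m$ with $u_0$ isometric and $m\ge I$. Passing from $u_0$ to $u$ multiplies $R\Gamma^{-1}$ on the right by $m^{-1}$, so we may assume that $u$ is isometric. Put $W_j=(I-uu^*)U_j$. Then $(I-{\bf W}Z)(I-\U Z)^{-1}u=u\Gamma$, so
\[
R\Gamma^{-1}=v^*(I-{\bf W}Z)^{-1}u.
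\]
Iterating the inequality $uu^*+\sum W_jW_j^*\le I$ gives $\sum_wW_wuu^*W_w^*\le I$, as required.
\end{proof}

For a row $R$ of length $n$ and a row $h\in\mathcal Y^n$, write $R\sim h$ if
\begin{equation}\label{eq:sim}
\Lambda(R\Gamma^{-1})=h\cdot\Gamma^{-1}
\end{equation}
for some denominator $\Gamma$ that dominates $R$. By Lemma \ref{lem:den} and the continuity of the action, \eqref{eq:sim} has the following {\em limit property}. It is preserved along any sequence in which $R$ converges coefficientwise, $\Gamma$ converges coefficientwise to a denominator, $h$ converges in norm, and $R\Gamma^{-1}$ stays bounded in $\ell^2$.

\begin{lem}\label{lem:indep}
If $R\sim h$, then \eqref{eq:sim} holds for every denominator that dominates $R$. Consequently the relation $\sim$ is linear, and $R$ determines $h$.
\end{lem}

\begin{proof}
Suppose that \eqref{eq:sim} holds for $\Gamma$, and that $\Gamma'$ also dominates $R$. For $t>0$ and $r<1$, put $\Delta=t\Gamma+\Gamma'_r$. The series
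\[
q=\Gamma\Delta^{-1}=t^{-1}(I-\Gamma_r'\Delta^{-1})
\]
has entries in $\mathcal R$. Multiplying \eqref{eq:sim} on the right by $q$ shows that it holds for $\Delta$.

The denominators $\Delta$ dominate $R$ with a bound independent of $r$. By Lemma \ref{lem:den} and the limit property, \eqref{eq:sim} holds for $t\Gamma+\Gamma'$. These denominators in turn dominate $R$ with a bound independent of $t$. Letting $t\to0$ gives \eqref{eq:sim} for $\Gamma'$.

Linearity follows by using a common denominator. If $0\sim h$, the denominator $I$ shows that $h=0$.
\end{proof}

\subsection{The density theorem}
Let $\mathcal A$ be the NC disk algebra, that is, the unital norm closed algebra generated by $L_1,\dots,L_d$. Each $a\in\mathcal A$ has a Fourier series $\sum a_wL_w$. Compression to the symmetric Fock space is a contractive homomorphism of $\mathcal A$ into $A(H^2_d)$, which sends $a$ to the function $a(z)=\sum a_wz_w$. Put
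\[
\mathcal G=\{(a,x)\in\mathcal A\oplus\mathcal X:a_w=CX_wx\text{ for all }w\},
\]
and let $\mathcal D$ be the projection of $\mathcal G$ to $\mathcal X$. If $(a,x)\in\mathcal G$, then $f_x(z)=a(z)$. So $f_x\in A(H^2_d)$ for all $x\in\mathcal D$.

For a bounded linear functional $\phi$ on $\mathcal A$, put $\widehat\phi=\sum\phi(L_w)Z_w$. Extend $\phi$ to $C^*({\bf L})$ with the same norm. Then $\phi=\langle\pi(\cdot)u,v\rangle$ for a unital representation $\pi$, with $\|u\|=1$ and $\|v\|=\|\phi\|$. So $\widehat\phi$ is the series $R$ in \eqref{eq:den}, with $U_j=\pi(L_j)$ and $n=1$.

\begin{lem}\label{lem:ann}
Let $\phi$ and $h$ be bounded linear functionals on $\mathcal A$ and $\mathcal X$, with $\phi(a)=h(x)$ for all $(a,x)\in\mathcal G$. Then $h\in\mathcal Y$ and $\widehat\phi\sim h$.
\end{lem}

\begin{proof}
Let $\mathcal W=\{(\phi,-h):h\in\mathcal Y,\ \widehat\phi\sim h\}$. By Lemma \ref{lem:indep} this is a subspace of the dual of $\mathcal A\oplus\mathcal X$. Since $Z_w\sim CX_w$, it contains the functionals $(a,x)\mapsto a_w-CX_wx$. Their span is weak* dense in the annihilator of $\mathcal G$. So it suffices to show that $\mathcal W$ is weak* closed. As $\mathcal A\oplus\mathcal X$ is separable, the Krein-\v Smulian theorem reduces this to sequences.

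Let $(\phi_n,-h_n)\in\mathcal W$ converge weak* to $(\phi,-h)$. Passing to convex combinations, we may assume that $h_n\to h$ in norm. Represent $\phi_n$ as above by $\pi_n,u_n,v_n$, and let $\Gamma_n$ be the corresponding denominator. The norms $\|v_n\|$ are bounded, so the series $\widehat\phi_n\Gamma_n^{-1}$ are bounded in $\ell^2$. By Lemma \ref{lem:indep}, equation \eqref{eq:sim} holds for $\widehat\phi_n,h_n,\Gamma_n$.

The completely positive maps $(u_n,v_n)^*\pi_n(\cdot)(u_n,v_n)$, from $C^*({\bf L})$ to the $2\times2$ matrices, are uniformly bounded. So a subsequence converges pointwise. Applying Stinespring's theorem to the limit, we see that along this subsequence $\Gamma_n$ converges coefficientwise to a denominator that dominates $\widehat\phi$. The limit property gives $\widehat\phi\sim h$.
\end{proof}

\begin{thm}\label{thm:dense}
For every contractive row multiplier $B$ of $H^2_d$, the space $A(H^2_d)\cap\HH(B)$ is dense in $\HH(B)$. In particular, every coinvariant subspace of the $d$-shift contains a dense set of multipliers that are continuous on the closed ball.
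\end{thm}

\begin{proof}
If a functional $h$ vanishes on $\mathcal D$, then Lemma \ref{lem:ann} with $\phi=0$ gives $0\sim h$. So $h=0$. Thus $\mathcal D$ is dense in $\mathcal X$, and the functions $f_x$ with $x\in\mathcal D$ are dense in $\HH(B)$.
\end{proof}

\section{Boundary values with respect to arbitrary measures}\label{sec:carleson}

Let $\HH(B)\neq\{0\}$, and let $\sigma$ be a positive measure on $\dB$. By a {\em trace} we mean a bounded operator $J:\mathcal X\to L^2(\sigma)$ which satisfies the boundary form of \eqref{eq:gleason}:
\begin{equation}\label{eq:trace}
Jx=Cx+\sum_j\zeta_j\,JX_jx\qquad(x\in\mathcal X).
\end{equation}
We first show that an inequality for continuous functions produces a trace. This needs an argument, because we do not know that the $X_j$ preserve continuity.

\begin{lem}\label{lem:trace}
Suppose that $\int|f|^2\,d\sigma\le c\|f\|^2_{\HH(B)}$ for all $f\in A(H^2_d)\cap\HH(B)$. Then the map $x\mapsto f_x|_{\dB}$, defined on $\mathcal D$, extends to a trace.
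\end{lem}

\begin{proof}
Since $\mathcal D$ is dense, the map has a bounded extension $J$. For $g\in L^2(\sigma)$, put
\[
\phi_g(a)=\int a(\zeta)g\,d\sigma,\qquad h_g(x)=\int(Jx)g\,d\sigma.
\]
By Lemma \ref{lem:ann}, $\widehat\phi_g\sim h_g$ for every $g$. Fix $g$, and form the rows $R=(\widehat\phi_{\zeta_jg})_j$ and $h=(h_{\zeta_jg})_j$. A diagonal denominator shows that $R\sim h$.

Write $\widehat\phi_g=v^*(I-\U Z)^{-1}u$ with $\|u\|=1$, and let $\Gamma=u^*(I-\U Z)^{-1}u$. The map $\tilde u=(U_1u,\dots,U_du)$ is an isometry on $\mathbb C^d$. Since $\phi_{\zeta_jg}(a)=\phi_g(aL_j)$, we have $R=v^*(I-\U Z)^{-1}\tilde u$. Thus $\tilde\Gamma=\tilde u^*(I-\U Z)^{-1}\tilde u$ dominates $R$.

Regard $Z$ as a column. Then $\tilde uZ=(\U Z)u$ and $U_j^*(\U Z)=Z_j$. It follows that
\[
RZ=\widehat\phi_g-\phi_g(I),\qquad\tilde\Gamma Z=Z\Gamma.
\]
So $Z\Gamma^{-1}=\tilde\Gamma^{-1}Z$, and Lemma \ref{lem:indep} gives
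\[
\Lambda\big((\widehat\phi_g-\phi_g(I))\Gamma^{-1}\big)=\Lambda(R\tilde\Gamma^{-1}Z)=h\cdot\tilde\Gamma^{-1}Z=(h\cdot Z)\cdot\Gamma^{-1}.
\]
Since $\Lambda(\Gamma^{-1})=C\cdot\Gamma^{-1}$, this says that $\widehat\phi_g\sim\phi_g(I)C+\sum h_{\zeta_jg}X_j$. By Lemma \ref{lem:indep} again,
\[
h_g=\phi_g(I)C+\sum_jh_{\zeta_jg}X_j.
\]
As $g$ is arbitrary, this is \eqref{eq:trace}.
\end{proof}

Next we produce a Clark measure from a trace. The proof solves an abstract interpolation problem, in the sense of Katsnelson, Kheifets and Yuditskii \cite{KKY}; see \cite{BB} for such problems in the ball. In the disk, the link between embedding measures and Clark measures is due to Aleksandrov \cite{A96}.

\begin{lem}\label{lem:aip}
If there is a trace $J:\mathcal X\to L^2(\sigma)$, then there is a scalar contractive multiplier $b$ with $\HH(B)\subset\HH(b)$ and $\sigma_s\ll\sigma_1(b)$.
\end{lem}

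\begin{proof}
Multiplying $\sigma$ by a positive constant, we may assume that $\|J\|\le1/2$. Give $\mathcal Z=\mathcal X\oplus L^2(\sigma)$ the equivalent Hilbert norm
\[
\|(x,g)\|^2=\|x\|^2+2\re\langle Jx,g\rangle+\|g\|^2.
\]
For $\xi=(x,g)$, put $T_j\xi=(X_jx,\zeta_j^*g)$, $N\xi=\int g\,d\sigma$, and $E\xi=Cx+N\xi$. From \eqref{eq:pair} and \eqref{eq:trace},
\[
\sum\|T_j\xi\|^2\le\|\xi\|^2-|Cx|^2-2\re\big(Cx\,(N\xi)^*\big)=\|\xi\|^2+|N\xi|^2-|E\xi|^2.
\]
Hence there is a contraction $V=(V_{ij}):\mathcal Z\oplus\mathbb C\to\mathcal Z^d\oplus\mathbb C$ with $V(\xi,N\xi)=({\bf T}\xi,E\xi)$. Regard $z$ as a map $\mathcal Z^d\to\mathcal Z$, and put
\[
\gamma(z)=V_{21}(I-zV_{11})^{-1},\qquad b(z)=V_{22}+\gamma(z)zV_{12}.
\]
Then
\begin{equation}\label{eq:row}
(\gamma(z)z,\ 1)\,V=(\gamma(z),\ b(z)).
\end{equation}
Since $V$ is a contraction, the kernel $1-b(z)b(w)^*-(1-zw^*)\gamma(z)\gamma(w)^*$ is positive semidefinite. By the Schur product theorem, so is $k^b(z,w)-\gamma(z)\gamma(w)^*$. Thus $b$ is a contractive multiplier, and $\gamma(\cdot)\xi\in\HH(b)$ for every $\xi$.

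Applying \eqref{eq:row} to $(\xi,N\xi)$ gives $\gamma(z)=(E-b(z)N)(I-z{\bf T})^{-1}$. That is,
\[
\gamma(\cdot)(x,g)=f_x+(1-b)\K(g\sigma).
\]
Taking $g=0$ shows that $\HH(B)\subset\HH(b)$. In particular, $b$ is not a unimodular constant. Taking $x=0$ and $g=1$, and using \eqref{eq:V} with $\alpha=1$, we get $\K\sigma=F_{y,u}$ for some $y$. By Theorem \ref{thm:polt}, $\sigma_s=\nu_{y,u}\ll\nu_{u,u}=\sigma_1(b)$.
\end{proof}

We can now show that Clark measures account for all almost everywhere boundary convergence on polar sets. We use the Nikishin-Maurey factorization theorem \cite{M}, \cite[III.H]{W}, in the following form. If $T$ is a linear map from a Hilbert space to the measurable functions on a finite measure space $(\Omega,\sigma)$, and $T$ is continuous in measure, then there is a function $0<\omega\le1$ such that $T$ is bounded into $L^2(\omega\sigma)$.

\begin{thm}\label{thm:all}
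The following are equivalent:
\begin{itemize}
\item[(i)] every $f\in\HH(B)$ has a finite radial limit $\sigma$-a.e.;
\item[(ii)] every $f\in\HH(B)$ has a finite K-limit $\sigma$-a.e.;
\item[(iii)] $\sigma_s\ll\sigma_1(b)$ for some scalar contractive multiplier $b$ with $\HH(B)\subset\HH(b)$.
\end{itemize}
When these hold, the map taking $f$ to its boundary function $\tilde f$ is continuous in $\sigma$-measure.
\end{thm}

\begin{proof}
Assume (i). The map $f\mapsto\tilde f$ is a pointwise limit of a sequence of linear maps that are continuous in measure. So it is continuous in measure, by the Banach-Steinhaus theorem for $F$-spaces. Choose $\omega$ by the factorization theorem. By \eqref{eq:gleason}, the map $x\mapsto\tilde f_x$ is a trace for $\omega\sigma$. Lemma \ref{lem:aip} now gives (iii).

Assume (iii). The K-limits exist $\sigma_s$-a.e.\ by Theorem \ref{thm:clark}. The measure $\sigma-\sigma_s$ vanishes on polar sets, and each function in $H^2_d$ has K-limits outside a polar set \cite[Theorem 1.1]{CH}. This proves (ii), which clearly implies (i).
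\end{proof}

\begin{thm}\label{thm:carleson}
The following are equivalent:
\begin{itemize}
\item[(i)] there is a constant $c$ with $\int|f|^2\,d\sigma\le c\|f\|^2_{\HH(B)}$ for all $f\in A(H^2_d)\cap\HH(B)$;
\item[(ii)] every $f\in\HH(B)$ has a K-limit $\tilde f$ at $\sigma$-almost every point, and $\tilde f\in L^2(\sigma)$;
\item[(iii)] $\sup_{r<1}\int|f(r\zeta)|^2\,d\sigma(\zeta)<\infty$ for every $f\in\HH(B)$.
\end{itemize}
In this case $f\mapsto\tilde f$ is the unique bounded extension of the restriction map in (i).
\end{thm}

\begin{proof}
Assume (i), and let $J$ be the trace from Lemma \ref{lem:trace}. By Lemma \ref{lem:aip} and Theorem \ref{thm:all}, the K-limits exist and depend continuously on $f$ in measure. We have $\tilde f_x=Jx$ on the dense set $\mathcal D$, and hence for all $x$. This gives (ii). With Theorem \ref{thm:dense}, it also gives the last assertion.

Assume (ii). By Theorem \ref{thm:all} and the closed graph theorem, $Jx=\tilde f_x$ is bounded into $L^2(\sigma)$. By \eqref{eq:gleason} it is a trace. For an operator $Y:\mathcal X\to L^2(\sigma)$, put $\Theta Y=\sum\zeta_jYX_j$. Then $\|\Theta Y\|\le\|Y\|$, by the Cauchy-Schwarz inequality and \eqref{eq:pair}. Iterating \eqref{eq:trace} shows that the Taylor polynomial of $f_x$ of degree $n-1$ equals $(J-\Theta^nJ)x$ on $\dB$. So its norm in $L^2(\sigma)$ is at most $2\|J\|\|x\|$. The dilations of $f_x$ are averages of its Taylor polynomials, and (iii) follows.

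Finally, (iii) implies (i) by the uniform boundedness principle.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A81} A. B. Aleksandrov, Invariant subspaces of shift operators. An axiomatic approach, {\em Zap. Nauchn. Sem. LOMI} 113 (1981), 7--26.
\bibitem{A95} A. B. Aleksandrov, On the existence of nontangential boundary values of pseudocontinuable functions, {\em Zap. Nauchn. Sem. POMI} 222 (1995), 5--17.
\bibitem{A96} A. B. Aleksandrov, Isometric embeddings of coinvariant subspaces of the shift operator, {\em Zap. Nauchn. Sem. POMI} 232 (1996), 5--15.
\bibitem{AD} A. B. Aleksandrov and E. Doubtsov, Clark measures on the complex sphere, {\em J. Funct. Anal.} 278 (2020), 108314.
\bibitem{AHMR} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, Factorizations induced by complete Nevanlinna-Pick factors, {\em Adv. Math.} 335 (2018), 372--404.
\bibitem{AM1} A. Aleman and B. Malman, Density of disk algebra functions in de Branges-Rovnyak spaces, {\em C. R. Math. Acad. Sci. Paris} 355 (2017), 871--875.
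\bibitem{AM2} A. Aleman and B. Malman, Hilbert spaces of analytic functions with a contractive backward shift, {\em J. Funct. Anal.} 277 (2019), 157--199.
\bibitem{ARS} N. Arcozzi, R. Rochberg and E. Sawyer, Carleson measures for the Drury-Arveson Hardy space and other Besov-Sobolev spaces on complex balls, {\em Adv. Math.} 218 (2008), 1107--1180.
\bibitem{At} A. Athavale, On the intertwining of joint isometries, {\em J. Operator Theory} 23 (1990), 339--350.
\bibitem{BB} J. A. Ball and V. Bolotnikov, Interpolation problems for Schur multipliers on the Drury-Arveson space: from Nevanlinna-Pick to abstract interpolation problem, {\em Integral Equations Operator Theory} 62 (2008), 301--349.
\bibitem{BTV} J. A. Ball, T. T. Trent and V. Vinnikov, Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces, {\em Oper. Theory Adv. Appl.} 122 (2001), 89--138.
\bibitem{CH} N. Chalmoukis and M. Hartz, Potential theory and boundary behavior in the Drury-Arveson space, arXiv:2410.07773.
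\bibitem{CMR} J. A. Cima, A. L. Matheson and W. T. Ross, {\em The Cauchy Transform}, Amer. Math. Soc., 2006.
\bibitem{Cl} D. N. Clark, One dimensional perturbations of restricted shifts, {\em J. Analyse Math.} 25 (1972), 169--191.
\bibitem{CD} R. Clou\^atre and K. R. Davidson, Duality, convexity and peak interpolation in the Drury-Arveson space, {\em Adv. Math.} 295 (2016), 90--149.
\bibitem{JL} V. Jak\v si\'c and Y. Last, A new proof of Poltoratskii's theorem, {\em J. Funct. Anal.} 215 (2004), 103--110.
\bibitem{J07} M. T. Jury, An improved Julia-Carath\'eodory theorem for Schur-Agler mappings of the unit ball, preprint, 2007.
\bibitem{J} M. T. Jury, Clark theory in the Drury-Arveson space, {\em J. Funct. Anal.} 266 (2014), 3855--3893.
\bibitem{JM} M. T. Jury and R. T. W. Martin, Fatou's theorem for non-commutative measures, arXiv:1907.09590.
\bibitem{JMS} M. T. Jury, R. T. W. Martin and E. Shamovich, Non-commutative rational Clark measures, arXiv:2201.08045.
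\bibitem{KKY} V. E. Katsnelson, A. Ya. Kheifets and P. M. Yuditskii, An abstract interpolation problem and the extension theory of isometric operators, {\em Oper. Theory Adv. Appl.} 95 (1997), 283--298.
\bibitem{M} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$, {\em Ast\'erisque} 11 (1974).
\bibitem{MT} S. McCullough and T. T. Trent, Invariant subspaces and Nevanlinna-Pick kernels, {\em J. Funct. Anal.} 178 (2000), 226--249.
\bibitem{N} J. Nash, Non-cooperative games, {\em Ann. of Math.} 54 (1951), 286--295.
\bibitem{P93} A. G. Poltoratski, Boundary behavior of pseudocontinuable functions, {\em Algebra i Analiz} 5 (1993), no. 2, 189--210.
\bibitem{R} W. Rudin, {\em Function Theory in the Unit Ball of $\mathbb C^n$}, Springer, 1980.
\bibitem{W} P. Wojtaszczyk, {\em Banach Spaces for Analysts}, Cambridge Univ. Press, 1991.
\end{thebibliography}
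\end{document}
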